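\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prob}{Problem}[section]
\newtheorem{claim}{Claim}[section]
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title{\bf Spectral triangle counting and Diophantine approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $T(m,c)$ be the least number of triangles in a graph with $m$ edges and spectral radius at least $\sqrt m+c$, where $c>0$. Zhang and Zhai studied this function for $c\le\frac12$, and Chen, Li and Tang proved that $T(m,c)>cm$ for every $c$.

In this paper, we show that the second-order term of $T(m,c)$ depends on the arithmetic nature of $c$. If $c=p/q$ is in lowest terms and has fractional part $\theta$, then
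\[
T(m,c)=cm+\Big(\sqrt{\tfrac{\theta(1-\theta)}{2q}}+o(1)\Big)m^{3/4}.
\]
If $c$ is irrational, then $T(m,c)-cm=o(m^{3/4})$, and this difference has order $m^{2/3}$ exactly when $c$ is badly approximable. For every non-integer $c$, we also prove that the extremal graphs become complete bipartite, apart from isolated vertices, after a bounded number of vertices are deleted. Finally, we show that at the threshold in the conjecture of Li, Feng and Peng, every graph other than the book has at least $\frac m2+(\frac14-o(1))m^{3/4}$ triangles, and that $\frac14$ is best possible.
\end{abstract}

\section{Introduction}\label{sec-1}

By Mantel's theorem, an $n$-vertex graph with more than $n^2/4$ edges contains a triangle. The Erd\H{o}s--Rademacher problem asks how many triangles it must contain. Lov\'asz and Simonovits \cite{LS} settled the range near the threshold, Razborov \cite{Raz} found the asymptotic answer, and Liu, Pikhurko and Staden \cite{LPS} found the exact answer for large graphs with density bounded away from $1$.

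For a graph $G$ with $m$ edges, let $\rho_1(G)$ be its adjacency spectral radius and let $t(G)$ be its number of triangles. Nosal \cite{Nosal} proved that $\rho_1>\sqrt m$ forces a triangle. Bollob\'as and Nikiforov \cite{BN} obtained the counting version $t(G)\ge\frac13\rho_1(\rho_1^2-m)$, in which Li, Liu and Ning \cite{LLN} recently replaced the factor $\rho_1$ by $\rho_1+1$. Ning and Zhai \cite{NZ} showed that $\rho_1\ge\sqrt m$ forces $\lfloor\frac{\sqrt m-1}2\rfloor$ triangles in any graph that is not complete bipartite.

Zhang and Zhai \cite{ZZ} raised the question of what happens when $\rho_1$ exceeds $\sqrt m$ by a constant. For $c>0$, put
\[
T(m,c)=\min\big\{t(G): e(G)=m,\ \rho_1(G)\ge\sqrt m+c\big\},\qquad R(m,c)=T(m,c)-cm .
\]

\begin{prob}[see \cite{ZZ}]\label{prob-1}
Given $c>0$, how does $T(m,c)$ behave for large $m$?
\end{prob}

They proved that if $s/m$ tends to a limit in $(0,\frac12]$ and $m$ is large, then $\rho_1^2\ge m-1+\frac{2s}{\rho_1-1}$ implies $t(G)\ge s$. This confirmed a conjecture of Li, Feng and Peng: if $\rho_1\ge\frac{1+\sqrt{4m-3}}2$, then $t(G)\ge\frac{m-1}2$, and only the book $K_2\nabla\frac{m-1}2K_1$ attains equality. Here $\nabla$ denotes the join. Chen, Li and Tang \cite{CLT} proved the corresponding result for $K_3\nabla\frac{m-3}3K_1$. They also established the asymptotically tight inequality $t(G)\ge m(\rho_1-\sqrt m)$, which is strict when $\rho_1>\sqrt m$. Thus $R(m,c)>0$.

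For fixed $c$, none of these lower bounds exceeds $cm+O(\sqrt m)$. We show that the true second-order term is in general much larger, and that it is governed by the rational approximations of $c$. We write $\{x\}$ for the fractional part of $x$. The notation $f\ll g$ means $f=O(g)$, and $f\asymp g$ means $f\ll g\ll f$.

\begin{thm}\label{thm-1}
For every fixed $c>0$, we have
\[
T(m,c)=cm+\big(\kappa(c)+o(1)\big)m^{3/4},
\]
where $\kappa(c)=\sqrt{\frac{\{c\}(1-\{c\})}{2q}}$ if $c=p/q$ in lowest terms, and $\kappa(c)=0$ if $c$ is irrational.
\end{thm}

For instance, $T(m,\frac12)=\frac m2+(\frac14+o(1))m^{3/4}$. For irrational $c$, the size of $R(m,c)$ can be read from the continued fraction of $c$.

\begin{thm}\label{thm-2}
Let $c>0$ be a fixed irrational number and let $m$ be large. Let $q\le m^{1/6}<q'$ be the denominators of two consecutive convergents of $c$, and put $\Psi=\min\{q'\sqrt m,\ m^{3/4}/\sqrt q\}$. Then
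\[
\min\Big\{\Psi,\frac m{qq'}\Big\}\ll R(m,c)\ll\Psi .
\]
\end{thm}

Recall that $c$ is \emph{badly approximable} if $q'/q$ is bounded over all pairs of consecutive denominators. Its \emph{irrationality exponent} is $\mu(c)=1+\limsup\frac{\log q'}{\log q}$. We have $\mu(c)=2$ for almost all $c$ and, by Roth's theorem \cite{Roth}, for all algebraic irrationals.

\begin{cor}\label{cor-1}
Let $c>0$ be irrational.
\begin{enumerate}
\item[(i)] $R(m,c)\asymp m^{2/3}$ if and only if $c$ is badly approximable.
\item[(ii)] If $\mu(c)=2$, then $R(m,c)=m^{2/3+o(1)}$.
\item[(iii)] $\displaystyle\limsup_{m\to\infty}\frac{\log R(m,c)}{\log m}=\frac{3\mu(c)-2}{4\mu(c)-2}$, where the right side is $\frac34$ if $\mu(c)=\infty$.
\end{enumerate}
\end{cor}

Behind these results is a formula that is uniform in $c$. For a graph $H$ with $a$ vertices and $h$ edges, and for real $x$, put
\[
\Var(H)=\frac1a\sum_v d(v)^2-\Big(\frac{2h}a\Big)^2,\qquad
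\phi(H)=h-\Var(H),\qquad
g_a(x)=a\Big\{\frac xa\Big\}\Big(1-\Big\{\frac xa\Big\}\Big).
\]
Let $\ell_m(a,h)=\min_H\phi(H)+g_a(m-h)$, where $H$ ranges over all such graphs. This quantity is explicit: by a theorem of Ahlswede and Katona \cite{AK}, the minimum is attained by a quasi-star (defined in Section \ref{sec-2}) or by the complement of one. For real $K$, call a pair of integers $(a,h)$ \emph{$K$-admissible} if $2\le a\le m^{0.3}$, $0\le h\le\binom a2$ and
\begin{equation}\label{eq-adm}
2(\sqrt m+c)\Big(\frac ha-c\Big)+c^2\ \ge\ \ell_m(a,h)+\frac{Ka^2}{\sqrt m}.
\end{equation}
Let $\tau_K(m,c)$ be the least value of $h/a$ over all $K$-admissible pairs.

\begin{thm}\label{thm-3}
Let $I\subset(0,\infty)$ be a compact interval containing no integer. There is $K>0$ such that for all large $m$ and all $c\in I$,
\[
m\,\tau_{-K}(m,c)-K\sqrt m\ \le\ T(m,c)\ \le\ m\,\tau_K(m,c)+\sqrt m .
\]
\end{thm}

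So $T(m,c)/m$, as a function of $c$, follows a staircase whose steps have rational heights $h/a$. The two fractions in Theorem \ref{thm-3} coincide unless $c$ is within $O(a^2/m)$ of the end of a step.

Our next result concerns the exact problem. Among the graphs that attain $T(m,c)$, we call those of largest spectral radius \emph{extremal}.

\begin{thm}\label{thm-4}
Let $I$ be as in Theorem \ref{thm-3}. There is $K>0$ such that for all large $m$ and all $c\in I$, every extremal graph $G$ has a set $X$ of at most $K$ vertices for which $G-X$ consists of a (possibly empty) complete bipartite graph and isolated vertices.
\end{thm}

Hence every extremal graph is a blow-up of a graph with at most $K+3\cdot2^K$ vertices, and the exact value of $T(m,c)$ is the optimum of a problem in a bounded number of integer variables.

We also find a large gap behind the conjecture of Li, Feng and Peng.

\begin{thm}\label{thm-5}
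Let $G$ be a graph with $m$ edges, no isolated vertices, and $\rho_1(G)\ge\frac{1+\sqrt{4m-3}}2$. Then either $G\cong K_2\nabla\frac{m-1}2K_1$, or
\[
t(G)\ge\frac m2+\Big(\frac14-o(1)\Big)m^{3/4}.
\]
The constant $\frac14$ is best possible.
\end{thm}

As in \cite{NZ,ZZ}, we begin by bounding the sum of the squares of the intermediate eigenvalues. In our range this sum can be as large as $m^{1/4}$, so it does not exclude any fixed induced subgraph. We round the rank-two part of the adjacency matrix to an integer matrix instead. This shows that a nearly optimal graph is close to a very unbalanced complete bipartite graph, and a perturbation argument then leads to \eqref{eq-adm}. The imbalance is forced only when $c$ is not an integer. For integer $c$ we prove $R(m,c)=o(m^{3/4})$, but we do not determine its order.

\section{Preliminary}\label{sec-2}

We denote the adjacency eigenvalues of an $n$-vertex graph by $\rho_1\ge\dots\ge\rho_n$, and we put $\sigma=\sum_{i=2}^{n-1}\rho_i^2$. The Euclidean and operator norms are written $\|\cdot\|$, and the Frobenius norm is written $\|\cdot\|_F$. We first quote two known results.

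\begin{lem}[Ning and Zhai \cite{NZ}]\label{lem-NZ}
Every graph with $m$ edges satisfies
\[
6t(G)=\sum_{i=2}^n(\rho_1+\rho_i)\rho_i^2+2\rho_1(\rho_1^2-m).
\]
\end{lem}

\begin{lem}[van der Corput, see {\cite[Theorem 5.13]{Tit}}]\label{lem-vdc}
Let $f$ have a continuous fourth derivative on $[0,J]$, with $0<\gamma\le f^{(4)}\le C\gamma$. Then
\[
\Big|\sum_{1\le j\le J}e^{2\pi i f(j)}\Big|=O_C\big(J\gamma^{1/14}+J^{3/4}\gamma^{-1/14}\big).
\]
\end{lem}

The next lemma is our stability tool. For bipartite graphs, a result of this kind was proved by Li, Liu and Ning \cite{LLN}. The averaging at the end of the proof is the rank-one case of the cross approximation argument of Zamarashkin and Osinsky \cite{ZO}.

\begin{lem}\label{lem-round}
Let $A$ be the adjacency matrix of a graph with $m\ge1$ edges. There are nonempty vertex sets $P$ and $Q$, not necessarily disjoint, such that
\[
\big\|A-\one_P\one_Q^T-\one_Q\one_P^T\big\|_F\le12\sqrt\sigma+2(\rho_1+\rho_n).
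\]
\end{lem}

\begin{proof}
Let $x\ge0$ and $y$ be unit eigenvectors for $\rho_1$ and $\rho_n$, and put
\[
u=\frac{\sqrt{\rho_1}\,x+\sqrt{|\rho_n|}\,y}{\sqrt2},\qquad
v=\frac{\sqrt{\rho_1}\,x-\sqrt{|\rho_n|}\,y}{\sqrt2},\qquad z_i=|u_iv_i|.
\]
Then $A=uv^T+vu^T+B$ with $\|B\|_F^2=\sigma$. Moreover, $u+v\ge0$ and $u^Tv=\frac12(\rho_1+\rho_n)$.

If $u_i,u_j<0$, then $v_i,v_j>0$, so $A_{ij}\ge0$ gives $B_{ij}\ge|u_iv_j|+|u_jv_i|\ge2\sqrt{z_iz_j}$. Squaring and summing, we get $\sum_{u_i<0}z_i\le\frac12\sqrt\sigma$. The same bound holds for the indices with $v_i<0$. Hence
\[
\sum_iz_i\le\tfrac12(\rho_1+\rho_n)+2\sqrt\sigma .
\]

Orient the edges so that $|u_iv_j|\ge|u_jv_i|$ for every arc $i\to j$. Let $M$ be the $0/1$ matrix of this orientation, so $A=M+M^T$. If $M_{ij}=1$ or $|u_iv_j|>|u_jv_i|$, then $M_{ij}=A_{ij}$ and $|u_jv_i|\le\sqrt{z_iz_j}$. Otherwise $M_{ij}=0$ and $|u_iv_j|\le\sqrt{z_iz_j}$. In both cases $|M_{ij}-u_iv_j|\le|B_{ij}|+\sqrt{z_iz_j}$. Therefore
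\[
\|M-uv^T\|_F\le\varepsilon:=3\sqrt\sigma+\tfrac12(\rho_1+\rho_n).
\]
Let $s_1\ge s_2\ge\cdots$ be the singular values of $M$. Then $\sum s_i^2=m$. Since $m-s_1^2$ is the least squared Frobenius distance from $M$ to a matrix of rank at most one, $m-s_1^2\le\varepsilon^2$. Thus
\[
\sum_{i,j,k,l}(M_{ij}M_{kl}-M_{kj}M_{il})^2=2m^2-2\sum_is_i^4\le2(m^2-s_1^4)\le4m\varepsilon^2 .
\]
So one of the $m$ pairs $(i,j)$ with $M_{ij}=1$ satisfies $\sum_{k,l}(M_{kl}-M_{kj}M_{il})^2\le4\varepsilon^2$. With $P=\{k:M_{kj}=1\}$ and $Q=\{l:M_{il}=1\}$, this says that $\|M-\one_P\one_Q^T\|_F\le2\varepsilon$. Adding the transpose completes the proof.
\end{proof}

The function $g_a$ is nonnegative, $a$-periodic and $1$-Lipschitz. On $[0,a]$ it equals $x-x^2/a$, and it lies between $\frac12\min\{x,a-x\}$ and $\min\{x,a-x\}$. A direct calculation gives
\begin{equation}\label{eq-sub}
g_a(x)+g_a(y)-g_a(x+y)=\frac2a\min\{xy,(a-x)(a-y)\}\qquad(0\le x,y\le a).
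\end{equation}
In particular, $g_a$ is subadditive on $\mathbb R$.

The \emph{quasi-star} $H^*_{a,h}$ is the graph on $\{1,\dots,a\}$ whose edges are the first $h$ pairs in lexicographic order.

\begin{lem}\label{lem-var}
Fix $C,C',\eta>0$. Let $H$ be a graph with $a\ge2$ vertices and $h\le Ca$ edges.
\begin{enumerate}
\item[(i)] $\phi(H)\ge2(h/a)^2$, and $\phi(H^*_{a,h})\le g_a(h)+O(1)$.
\item[(ii)] If $\eta\le\{h/a\}\le1-\eta$, then $\phi(H)\ge g_a(h)-O(1)$.
\item[(iii)] Suppose in addition that $\phi(H)\le g_a(h)+C'$ and that $a$ is large. Then $H$ has a vertex of degree $\gg a$. Moreover, there is a partition $V(H)=X_0\cup U_0\cup U_1$ such that $|X_0|=O(1)$, $|U_0|,|U_1|\gg a$, the set $U_0\cup U_1$ is independent, and vertices in the same $U_i$ have the same neighborhood.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $A$ be the adjacency matrix of $H$, let $f=\one/\sqrt a$, and let $\Pi$ be the orthogonal projection onto $f^\perp$. Then $f^TAf=2h/a$ and $\|\Pi Af\|^2=\Var(H)$. Using an orthonormal basis that contains $f$, we obtain $2h=\|A\|_F^2\ge(2h/a)^2+2\Var(H)$. This is the first inequality.

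For some $j=O(1)$, the quasi-star has $j$ vertices of degree $a-1$ and a further vertex of degree $d$, where $h=ja+d+O(1)$. Hence $\phi(H^*_{a,h})\le d-d^2/a+O(1)=g_a(h)+O(1)$.

(ii) Put $\theta=\{h/a\}$. Let $S$ be the set of vertices of degree greater than $\eta a/4$, and let $s=e(H-S)$. Then $|S|=O(1)$, and so
\[
\sum_{v\in S}d(v)=h-s+O(1),\qquad \sum_{v\notin S}d(v)^2\le\sum_{v\notin S}d_{H-S}(v)^2+O(a)\le\frac{\eta as}2+O(a).
\]
Since $d^2/a=d-g_a(d)$ for $0\le d\le a$, it follows that
\[
\phi(H)\ge\Big(1-\frac\eta2\Big)s+\sum_{v\in S}g_a(d(v))-O(1).
\]
Put $\Gamma=\sum_{v\in S}g_a(d(v))-g_a\big(\sum_{v\in S}d(v)\big)\ge0$. For all $s\ge0$ we have $g_a(h-s)\ge(\theta a-s)(1-\theta)=g_a(h)-(1-\theta)s$. Therefore
\begin{equation}\label{eq-phi}
\phi(H)\ge g_a(h)+\frac{\eta s}2+\Gamma-O(1),
\end{equation}
which proves (ii).

(iii) By \eqref{eq-phi}, $s=O(1)$ and $\Gamma=O(1)$. Now $\sum_{v\in S}g_a(d(v))\ge g_a(h)-O(1)\gg a$, so some $z\in S$ satisfies $d(z)\gg a$ and $a-d(z)\gg a$. For any other $v\in S$, subadditivity and \eqref{eq-sub} give
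\[
\frac2a\min\big\{d(v)d(z),\,(a-d(v))(a-d(z))\big\}\le\Gamma=O(1).
\]
As $d(v)d(z)\gg a^2$, we get $a-d(v)=O(1)$. Let $X_0$ consist of $S$, the ends of the edges of $H-S$, and all vertices nonadjacent to some vertex of $S\setminus\{z\}$. Each remaining vertex has neighborhood $S\setminus\{z\}$ or $S$. These two cases define $U_0$ and $U_1$.
\end{proof}

Let $G$ be a graph with $m$ edges, and let $U$ be a nonempty set of its vertices. From now on we write
\[
W=V(G)\setminus U,\qquad a=|U|,\qquad h=e(U),\qquad s_w=|N(w)\cap U|\quad(w\in W).
\]
We call $w\in W$ \emph{full} if $s_w=a$. Define
\begin{align*}
D(G,U)&=a+h+e(W)+\sum_{w\in W}\min\{s_w,a-s_w\},\\
L(G,U)&=\phi(G[U])+e(W)+\sum_{w\in W}g_a(s_w).
\end{align*}
Thus $D(G,U)-a$ is the least number of edge changes that turn $G$ into a complete bipartite graph with $U$ as one part, together with isolated vertices. Since $e(W)+\sum s_w=m-h$, the properties of $g_a$ yield
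\begin{equation}\label{eq-L}
\ell_m(a,h)\le L(G,U)\le D(G,U).
\end{equation}

\begin{lem}\label{lem-exp}
Let $m$ be large, and suppose that $D=D(G,U)\le m^{1/3}$. Then, with absolute implied constants,
\begin{align}
t(G)&=\frac ha\,m+O(D^2),\label{eq-t}\\
\rho_1^2-\frac{2h}a\rho_1&=m-L(G,U)+O\Big(\frac{D^2}{\sqrt m}\Big).\label{eq-rho}
\end{align}
Moreover, a nonnegative eigenvector for $\rho_1$ can be scaled so that all its entries on $U$ are $1+O(D/\sqrt m)$.
\end{lem}

\begin{proof}
Let $b$ be the number of $w\in W$ with $s_w>a/2$. Then $G$ differs from $K_{a,b}$ in at most $D$ edges. So $|m-ab|\le D$ and, by Weyl's inequality, $\rho:=\rho_1=\sqrt m+O(\sqrt D)$. There are $hb+O(aD)$ triangles with exactly two vertices in $U$, and at most $ah+ae(W)+e(W)^2$ other triangles. This proves \eqref{eq-t}.

Write the adjacency matrix as $\left(\begin{smallmatrix}A_U&B\\B^T&A_W\end{smallmatrix}\right)$, and let $(y,z)$ be a nonnegative eigenvector for $\rho$. We have $\|A_U\|,\|A_W\|\le\sqrt{2D}$. Thus $z=(\rho-A_W)^{-1}B^Ty$, the vector $y$ is nonzero, and
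\[
\rho^2y=(BB^T+\rho A_U+Y)y,\quad\text{where}\quad Y=\frac1\rho BA_WB^T+\frac1\rho BA_W(\rho-A_W)^{-1}A_WB^T .
\]
Each row of $BA_W$ is nonnegative and has sum at most $2D$. Hence $\|Y\|=O(aD/\sqrt m+aD^2/m)=O(D^2/\sqrt m)$.

Let $f=\one_U/\sqrt a$, and let $\Pi$ be the orthogonal projection of $\mathbb R^U$ onto $f^\perp$. If $b_0$ is the number of full vertices, then $BB^T=ab_0ff^T+Z$. Here $Z$ is the sum of the matrices $\one_{N(w)\cap U}\one_{N(w)\cap U}^T$ over the at most $D$ vertices $w$ with $0<s_w<a$. Therefore
\[
\|Z\|\le D^2,\qquad \|\Pi Zf\|\le\sum_{w\in W}\frac{s_w}{\sqrt a}\sqrt{g_a(s_w)}\le D^{3/2}.
\]
Put $M=Z+\rho A_U+Y$ and $p=\Pi Mf$. Then
\[
\|p\|\le\|M\|=O(\sqrt{mD}),\qquad \|p-\rho\,\Pi A_Uf\|=O(D^{3/2}),\qquad \|\Pi A_Uf\|^2=\Var(G[U])\le2D .
\]
Scale the eigenvector so that $y=f+v$ with $v\perp f$. The eigenvalue equation becomes
\begin{equation}\label{eq-split}
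\rho^2=ab_0+f^TMf+p^Tv,\qquad \rho^2v=p+\Pi Mv .
\end{equation}
The second equation gives $\|v\|=O(\sqrt{D/m})$. So all entries of $\sqrt a\,y$ are $1+O(D/\sqrt m)$. It also gives
\[
p^Tv=\frac{\|p\|^2+p^TMv}{\rho^2}=\Var(G[U])+O\Big(\frac{D^2}{\sqrt m}\Big).
\]
Finally, $f^TA_Uf=2h/a$ and
\[
ab_0+f^TZf=\sum_{w\in W}\frac{s_w^2}a=m-h-e(W)-\sum_{w\in W}g_a(s_w).
\]
Substituting these values into the first equation of \eqref{eq-split}, we obtain \eqref{eq-rho}.
\end{proof}

\section{Proof of Theorem \ref{thm-3}}\label{sec-3}

In the rest of the paper, $m$ is large and $\lambda=\sqrt m+c$. We shall use the identity
\begin{equation}\label{eq-id}
\lambda^2-\frac{2h}a\lambda=m-2\lambda\Big(\frac ha-c\Big)-c^2,
\end{equation}
and the fact that $x^2-\frac{2h}ax$ is increasing for $x\ge h/a$. We start with the constructions. In the first two lemmas, $c$ may be an integer.

\begin{lem}\label{lem-con}
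For every $C>0$ there is $K_0$ with the following property. If $0<c\le C$ and $(a,h)$ is a $K_0$-admissible pair with $h/a\le c+1$, then $T(m,c)\le\frac ham+\sqrt m$.
\end{lem}

\begin{proof}
Let $H$ minimize $\phi$ among the graphs with $a$ vertices and $h$ edges, and put $U=V(H)$. Write $m-h=ab+r$ with $0\le r<a$. Form $G$ from $H\nabla bK_1$ by adding a vertex with $r$ neighbors in $U$. Then $e(G)=m$, $D(G,U)=O(a)$ and $L(G,U)=\ell_m(a,h)$. If $K_0$ is large in terms of $C$, then \eqref{eq-adm}, \eqref{eq-rho} and \eqref{eq-id} give $\rho_1(G)\ge\lambda$. Since $t(H)\le(2h)^{3/2}$, we have
\[
t(G)\le h(b+1)+t(H)\le\frac ham+O(m^{0.45}).\qedhere
\]
\end{proof}

By Lemma \ref{lem-var}(i), whenever $h=O(a)$ we have
\begin{equation}\label{eq-ell}
\ell_m(a,h)\le g_a(h)+g_a(m-h)+O(1)\le\frac a2+O(1).
\end{equation}

\begin{lem}\label{lem-up}
Let $0<c\le C$, and let $p/q$ be a reduced fraction with $|c-p/q|\le q^{-2}$. Then
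\[
R(m,c)=O_C\big(q\sqrt m+m^{3/4}/\sqrt q\big).
\]
In particular, $R(m,c)=O_C(m^{3/4})$. Moreover, $\tau_K(m,c)\le c+1$ for every fixed $K$.
\end{lem}

\begin{proof}
Suppose first that $q\le m^{1/4}$, and put $k=\lceil\max\{q,m^{1/4}/\sqrt q\}\rceil$. Then $m^{1/6}\le k\le m^{1/4}+1$. As $a$ ranges over the integers in $[k,k+q)$ and $h$ ranges over $\mathbb Z$, the numbers $h-ac$ come within $1/q$ of every point of $-kc+\frac1q\mathbb Z$. So they meet every closed interval of length $3/q$. Since $1/q\le k^2/\sqrt m$, we can choose $a$ and $h$ with
\[
\frac{4k^2}{\sqrt m}\le h-ac\le\frac{7k^2}{\sqrt m}.
\]
As $k\le a\le2k$, it follows that $\frac a{\sqrt m}\le\frac ha-c\le\frac{7k}{\sqrt m}=o(1)$. By \eqref{eq-ell}, this pair is $K$-admissible for every fixed $K$. Lemma \ref{lem-con} now gives $R(m,c)=O(k\sqrt m)$, as required.

The choice $p=\lfloor c\rfloor$, $q=1$ gives the last two assertions. The bound $O(m^{3/4})$ also covers the case $q>m^{1/4}$.
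\end{proof}

We next describe all nearly optimal graphs. Fix a compact interval $I\subset(0,\infty)$ containing no integer. Implied constants may depend on $I$.

\begin{lem}\label{lem-core}
Fix $C>0$, and let $c\in I$. Let $G$ be a graph with $m$ edges such that $\rho_1(G)\ge\lambda$ and $t(G)\le cm+Cm^{3/4}$. Then there is $U\subseteq V(G)$ such that, with $L=L(G,U)$,
\begin{enumerate}
\item[(i)] $D(G,U)=O(m^{1/4})$, $t(G)=\frac ham+O(\sqrt m)$ and $\frac ha=c+O(m^{-1/4})$;
\item[(ii)] $L\ge g_a(h)-O(1)$ and $2\lambda(\frac ha-c)+c^2\ge L-O(L^2/\sqrt m)=(1-o(1))L$;
\item[(iii)] $\frac ha-c\gg a/\sqrt m$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\rho_1=\sqrt m+c'$, where $c'\ge c$.

\begin{claim}\label{clm-1}
We have $\sigma=O(m^{1/4})$, $\rho_1+\rho_n=O(1)$, $c'=c+O(m^{-1/4})$ and $t(G)\ge cm-O(\sqrt m)$.
\end{claim}

\begin{proof}
All terms in Lemma \ref{lem-NZ} are nonnegative, and $t(G)=O(m)$. Hence $c'=O(1)$. Since $\sum_{i\ge2}\rho_i^2=2m-\rho_1^2\le m$, we have $\rho_{n-1}\ge-\sqrt{m/2}$. So $\rho_1+\rho_i\ge\sqrt m/4$ for $2\le i\le n-1$, and Lemma \ref{lem-NZ} gives $\sigma=O(\sqrt m)$. From $\rho_n^2=2m-\rho_1^2-\sigma$ we get $|\rho_n|=\sqrt m-O(1)$, and thus $\rho_1+\rho_n=O(1)$. By the convexity of $x^{3/2}$,
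\begin{align*}
6t(G)=\sum_i\rho_i^3&\ge\tfrac32|\rho_n|(\rho_1^2-\rho_n^2)-\sigma^{3/2}\\
&=\tfrac32|\rho_n|\big(2(\rho_1^2-m)+\sigma\big)-\sigma^{3/2}\ \ge\ 6c'm+\sigma\sqrt m-O(\sqrt m).
\end{align*}
Comparing this with $t(G)\le cm+Cm^{3/4}$ proves the claim.
\end{proof}

By Lemma \ref{lem-round}, the adjacency matrix of $G$ equals $A_0+E$, where $A_0=\one_P\one_Q^T+\one_Q\one_P^T$ and $\|E\|_F^2=O(m^{1/4})$. The entries of $E$ are integers, so $\sum_{i,j}|E_{ij}|=O(m^{1/4})$. Put $a=|P|$, $b=|Q|$ and $k=|P\cap Q|$, where we may assume $a\le b$. Summing all entries gives $m=ab+O(m^{1/4})$. In particular, $a=O(\sqrt m)$.

\begin{claim}\label{clm-2}
We have $a=O(m^{1/4})$ and $ka=O(m^{1/4})$.
\end{claim}

\begin{proof}
The only positive eigenvalue of $A_0$ is $\rho_0=\sqrt{ab}+k$. Its unit eigenvector $x_0$ is proportional to $\one_P/\sqrt a+\one_Q/\sqrt b$, and so has entries at most $\sqrt{2/a}$. Hence $|x_0^TEx_0|=O(m^{1/4}/a)$. A unit vector $x=\alpha x_0+v$ with $v\perp x_0$ satisfies
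\[
x^T(A_0+E)x\le\rho_0(1-\|v\|^2)+|x_0^TEx_0|+3\|E\|\|v\|\le\rho_0+|x_0^TEx_0|+\frac{9\|E\|^2}{4\rho_0}.
\]
Also $\rho_1\ge\rho_0+x_0^TEx_0$. Thus $\rho_1=\rho_0+O(m^{1/4}/a)$. Together with Claim \ref{clm-1}, this gives $c=k+O(m^{1/4}/a)$. Since $k$ is an integer and $I$ has positive distance from $\mathbb Z$, we obtain $a=O(m^{1/4})$. Then $ka=ca+O(m^{1/4})=O(m^{1/4})$.
\end{proof}

Take $U=P$. The matrix $A_0$ exceeds the adjacency matrix of the complete bipartite graph with parts $P$ and $Q\setminus P$ by a nonnegative matrix with entry sum $2ka$. So Claim \ref{clm-2} gives $D(G,U)=O(m^{1/4})$. The rest of (i) follows from \eqref{eq-t} and Claim \ref{clm-1}.

By (i), $h/a$ is bounded, and it is bounded away from the integers. Lemma \ref{lem-var} gives $L\ge2c^2-o(1)$ and $L\ge g_a(h)-O(1)$. These two bounds imply $L\gg a$. Hence $D(G,U)\le a+h+2L=O(L)$. Now (ii) follows from \eqref{eq-rho}, \eqref{eq-id} and $\rho_1\ge\lambda$, because $L=O(m^{1/4})$ by \eqref{eq-L}. Finally, $(1-o(1))L-c^2\ge L/3\gg a$, which proves (iii).
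\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-3}]
For any fixed $K\ge K_0$, the upper bound follows from Lemma \ref{lem-con}, since $\tau_K(m,c)\le c+1$ by Lemma \ref{lem-up}.

For the lower bound, let $G$ attain $T(m,c)$. By Lemma \ref{lem-up}, we may apply Lemma \ref{lem-core} to $G$. For a constant $K'$, the function $x-K'x^2/\sqrt m$ is increasing on $[0,L]$. Also $0\le\ell_m(a,h)\le L$ and $\ell_m(a,h)=O(a)$, by \eqref{eq-L} and \eqref{eq-ell}. So Lemma \ref{lem-core}(ii) shows that $(a,h)$ is $(-K)$-admissible for a large constant $K$. Therefore $T(m,c)=\frac ham+O(\sqrt m)\ge m\tau_{-K}(m,c)-K\sqrt m$.
\end{proof}

\section{Proofs of Theorems \ref{thm-1}, \ref{thm-2} and \ref{thm-5}}\label{sec-4}

For a fixed non-integer $c$, apply Lemma \ref{lem-core} to a graph attaining $T(m,c)$, and put $\delta=\frac ha-c$. We obtain
\begin{equation}\label{eq-delta}
R(m,c)=\delta m+O(\sqrt m),\qquad \frac a{\sqrt m}\ll\delta=o(1),\qquad 2\lambda\delta\ge(1-o(1))g_a(h)-O(1).
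\end{equation}
Here $\delta$ is positive and tends to $0$. As $c$ is fixed, this forces $a\to\infty$. Hence $R(m,c)=(1+o(1))\delta m$.

\begin{proof}[Proof of Theorem \ref{thm-1}]
If $c$ is irrational, apply Lemma \ref{lem-up} with a fixed convergent $p/q$. This gives $\limsup R(m,c)/m^{3/4}=O(q^{-1/2})$. Since $q$ can be arbitrarily large and $R(m,c)>0$, the theorem holds in this case.

Now let $c=p/q$ be in lowest terms, and put $\beta=\{c\}(1-\{c\})$. If $c$ is an integer, the lower bound follows from the inequality $R(m,c)>0$ of \cite{CLT}. Otherwise $\delta>0$ implies $\delta\ge\frac1{aq}$, and \eqref{eq-delta} gives $\delta\ge(\beta-o(1))\frac a{2\sqrt m}$. Multiplying these inequalities, we obtain
\[
\delta^2\ge\frac{\beta-o(1)}{2q\sqrt m}.
\]
Thus $R(m,c)\ge(\kappa(c)-o(1))m^{3/4}$.

For the upper bound, fix $\alpha>0$ and $0<\varepsilon<\frac13$ with $\beta+3\varepsilon\le\frac2{q\alpha^2}$. Consider the integers $a$ such that
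\[
(1-\varepsilon)\alpha m^{1/4}\le a\le\alpha m^{1/4},\qquad ap\equiv-1\pmod q .
\]
They have the form $a_0+qj$ with $1\le j\le J$, where $J\asymp m^{1/4}$. For each fixed integer $k\ge1$, the function $f(x)=km/(a_0+qx)$ satisfies $f^{(4)}\asymp1/J$ on $[0,J]$. So the sum in Lemma \ref{lem-vdc} is $O(J^{13/14})$. By Weyl's criterion, the numbers $m/a$ become equidistributed modulo $1$ as $m\to\infty$. We may therefore choose $a$ with $\varepsilon\le\{m/a-c\}\le2\varepsilon$.

Put $h=(ap+1)/q$, so that $\frac ha=c+\frac1{aq}$. Then $g_a(m-h)\le2\varepsilon a$, and \eqref{eq-ell} gives $\ell_m(a,h)\le(\beta+2\varepsilon+o(1))a$. On the other hand,
\[
2\lambda\Big(\frac ha-c\Big)\ge\frac{2\sqrt m}{aq}\ge\frac{2a}{q\alpha^2}\ge(\beta+3\varepsilon)a .
\]
Hence $(a,h)$ is $K_0$-admissible, and Lemma \ref{lem-con} yields
\[
R(m,c)\le\frac{m^{3/4}}{(1-\varepsilon)\alpha q}+\sqrt m .
\]
It remains to let $\varepsilon\to0$, and then to let $\alpha\to\sqrt{2/(q\beta)}$, or $\alpha\to\infty$ if $\beta=0$.
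\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-2}]
Since $q\le m^{1/6}<q'$, Lemma \ref{lem-up} applied to the two convergents gives $R(m,c)\ll m^{3/4}/\sqrt q$ and $R(m,c)\ll q'\sqrt m$.

For the lower bound, we use \eqref{eq-delta} and the standard estimate $\frac1{2qq'}\le|c-\frac pq|\le\frac1{qq'}$ for the convergent $p/q$. If $h/a=p/q$, then $\delta\ge\frac1{2qq'}$. If $a\ge q'/2$, then $\delta\gg q'/\sqrt m$. In the remaining case,
\[
\delta\ge\Big|\frac ha-\frac pq\Big|-\Big|c-\frac pq\Big|\ge\frac1{aq}-\frac1{qq'}\ge\frac1{2aq}.
\]
Multiplying by $\delta\gg a/\sqrt m$, we get $\delta\gg m^{-1/4}q^{-1/2}$. In all three cases, $\delta m\gg\min\{\Psi,m/(qq')\}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-1}]
If $c$ is badly approximable, then $q\asymp q'\asymp m^{1/6}$ in Theorem \ref{thm-2}, and so $R(m,c)\asymp m^{2/3}$. If $\mu(c)=2$, then $q$ and $q'$ are both $m^{1/6+o(1)}$, which gives (ii).

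Next take large consecutive denominators $q<q'$, and put $m=q^2q'^4$. Then $q\le m^{1/6}<q'$, and each of $q'\sqrt m$, $m^{3/4}/\sqrt q$ and $m/(qq')$ equals $qq'^3$. Hence
\[
R(m,c)\asymp qq'^3=(q'/q)^{1/3}m^{2/3}.
\]
This completes (i). If $q'=q^\nu$, then $qq'^3=m^{(3\nu+1)/(4\nu+2)}$, which gives the lower bound in (iii).

Finally, fix $\nu>\mu(c)-1$. For all large $m$ we have $q'\le q^\nu$, and so
\[
\Psi\le\big(q^\nu\sqrt m\big)^{\frac1{2\nu+1}}\big(m^{3/4}q^{-1/2}\big)^{\frac{2\nu}{2\nu+1}}=m^{\frac{3\nu+1}{4\nu+2}}.
\]
This gives the upper bound in (iii) when $\mu(c)<\infty$. When $\mu(c)=\infty$, it follows from Lemma \ref{lem-up}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-5}]
Put $\lambda=\frac{1+\sqrt{4m-3}}2$ and $c=\lambda-\sqrt m=\frac12-O(m^{-1/2})$. Suppose that for some $\varepsilon>0$ and arbitrarily large $m$, a graph $G$ other than the book satisfies the hypotheses and has $t(G)\le\frac m2+(\frac14-\varepsilon)m^{3/4}$. Apply Lemma \ref{lem-core} with $I=[\frac13,\frac23]$, and put $\delta'=\frac ha-\frac12=o(1)$. Since $\lambda^2-\lambda=m-1$, we have $2c\lambda-c^2=\lambda-1$. So Lemma \ref{lem-core}(ii) reads
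\begin{equation}\label{eq-book}
2\lambda\delta'+1\ge(1-o(1))L .
\end{equation}
Passing to a subsequence, we may assume that $a\to\infty$ or that $a$ is constant.

If $a\to\infty$, then $L\ge(\frac14-o(1))a$, and \eqref{eq-book} gives $\delta'\ge(\frac18-o(1))a/\sqrt m$. In particular $\delta'>0$, so $\delta'\ge\frac1{2a}$. Multiplying, we obtain $\delta'\ge(\frac14-o(1))m^{-1/4}$. Since $t(G)=\frac m2+\delta'm+O(\sqrt m)$, this contradicts the choice of $G$.

If $a$ is constant, then $a=2h$ for large $m$, and \eqref{eq-book} gives $L\le1+o(1)$. Every edge $uv$ of $G[U]$ satisfies $d_U(u)+d_U(v)\le h+1$, so $\sum_{u\in U}d_U(u)^2\le h(h+1)$. Hence $\phi(G[U])\ge\frac{h+1}2$. This forces $h=1$, $a=2$, $e(W)=0$ and $s_w\in\{0,2\}$ for all $w\in W$. So $G$ is the book, again a contradiction.

The book has spectral radius $\lambda<\sqrt m+\frac12$. Therefore the graphs attaining $T(m,\frac12)$ are not books, and by Theorem \ref{thm-1} they show that $\frac14$ is best possible.
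\end{proof}

\section{Proof of Theorem \ref{thm-4}}\label{sec-5}

Let $G$ be an extremal graph, and put $\rho=\rho_1(G)$. By Lemma \ref{lem-up}, we may take $U$ as in Lemma \ref{lem-core}. Put $H=G[U]$. All implied constants in this section depend only on $I$.

By Lemma \ref{lem-exp}, there is a nonnegative eigenvector $x$ for $\rho$ with $x_u=1+o(1)$ uniformly for $u\in U$. The largest entry $\xi$ of $x$ on $W$ satisfies $\rho\xi\le(1+o(1))a+e(W)\xi$. Hence
\begin{equation}\label{eq-xw}
x_w\le2a/\rho\qquad\text{for all }w\in W .
\end{equation}
We shall modify both $G$ and $x$, and follow the quantity $\Phi=x^TAx-\rho\,x^Tx$, where $A$ is the adjacency matrix and $\rho$ is kept fixed. Initially $\Phi=0$. Since $G$ is extremal, a modification that keeps $m$ edges and does not increase the number of triangles cannot make $\Phi$ positive. Note that if the entries on the neighborhood of a vertex have sum $\Sigma$, and the vertex itself has entry $\Sigma/\rho$, then the terms of $\Phi$ involving this vertex add up to $\Sigma^2/\rho$.

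\begin{claim}\label{clm-W}
$e(W)\le16a^2/\rho=O(1)$.
\end{claim}

\begin{proof}
Put $s=\lfloor16a^2/\rho\rfloor+1$, and suppose that $e(W)\ge s$. Either $s=1$ or $s\le32a^2/\rho=o(a)$. Since $H$ has bounded average degree, it has an independent set $S$ of size $s$. Delete $s$ edges inside $W$, and add a new vertex with neighborhood $S$ and entry $\frac1\rho\sum_{u\in S}x_u$. No triangle is created, and \eqref{eq-xw} gives
\[
\Phi\ge\frac{s^2}{2\rho}-\frac{8sa^2}{\rho^2}>0,
\]
a contradiction.
\end{proof}

Let $a_0$ be a sufficiently large constant. If $a\le a_0$, then $e(W)=0$ by Claim \ref{clm-W}, and we take $X=U$. So assume that $a>a_0$.

\begin{claim}\label{clm-trade}
Let $G'$ be a graph on $V(G)$ with $m$ edges such that $e(G'[U])=h$ and $D(G',U)=O(m^{1/4})$. If $G'[U]$ has a vertex of degree $\gg a$ and $t(G')\le t(G)+O(a)$, then $L(G',U)\ge L(G,U)-O(1)$.
\end{claim}

\begin{proof}
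Let $z$ be a vertex of degree $\gg a$ in $G'[U]$. Delete the edges from $z$ to $j$ full vertices, and add $j$ isolated edges on new vertices. Each deletion destroys $\gg a$ triangles. So for some $j=O(1)$, the resulting graph $G''$ has $t(G'')<t(G)=T(m,c)$. It follows that $\rho_1(G'')<\lambda\le\rho$. Applying \eqref{eq-rho} to $G$ and $G''$, we get $L(G'',U)\ge L(G,U)-O(1)$. The claim follows, since $L(G'',U)\le L(G',U)+2j$.
\end{proof}

\begin{claim}\label{clm-H}
$\phi(H)\le g_a(h)+O(1)$.
\end{claim}

\begin{proof}
Identify $U$ with $\{1,\dots,a\}$. Form $G'$ by replacing $H$ with $H^*_{a,h}$ and, for each $w\in W$, replacing $N(w)\cap U$ with the last $s_w$ vertices of $U$. Then $D(G',U)=D(G,U)$.

The last $s$ vertices of $H^*_{a,h}$ span $\max\{0,h-\binom a2+\binom s2\}$ edges, and every $s$-subset of $V(H)$ spans at least this many. So the number of triangles with exactly two vertices in $U$ does not increase. The quasi-star has a vertex cover of size $O(1)$, and hence has $O(a)$ triangles. By Claim \ref{clm-W}, only $O(a)$ triangles of $G'$ have at most one vertex in $U$. Thus $t(G')\le t(G)+O(a)$.

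The quasi-star has a vertex of degree $\min\{h,a-1\}\gg a$. So Claim \ref{clm-trade} gives $\phi(H)\le\phi(H^*_{a,h})+O(1)$, and Lemma \ref{lem-var}(i) completes the proof.
\end{proof}

By Claim \ref{clm-H} and Lemma \ref{lem-var}(iii), $H$ has a vertex of degree $\gg a$, and there is a partition $U=X_0\cup U_0\cup U_1$ as in that lemma.

\begin{claim}\label{clm-half}
At most one vertex $w\in W$ satisfies $N(w)\cap(U_0\cup U_1)\in\{U_0,U_1\}$.
\end{claim}

\begin{proof}
Suppose that $w$ and $w'$ are two such vertices. Then each of $s_w$, $s_{w'}$, $a-s_w$ and $a-s_{w'}$ is $\gg a$. Delete edges between $w'$ and $U$, and add equally many between $w$ and $U$, until $w$ is full or $w'$ has no neighbor in $U$. This creates at most $h+ae(W)=O(a)$ triangles. By \eqref{eq-sub}, it decreases $L$ by $g_a(s_w)+g_a(s_{w'})-g_a(s_w+s_{w'})\gg a$. Since $a>a_0$, this contradicts Claim \ref{clm-trade}.
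\end{proof}

Let $W_0$ be the set of vertices of $W$ that have no neighbor in $W$.

\begin{claim}\label{clm-part}
For each $i\in\{0,1\}$ and each $Y\subseteq X_0$, at most one vertex $w\in W_0$ satisfies $N(w)\cap X_0=Y$ and $\emptyset\ne N(w)\cap U_i\ne U_i$.
\end{claim}

\begin{proof}
We use a variant of the edge shifting of Wu, Xiao and Hong \cite{WXH}. Suppose that $w$ and $w'$ are two such vertices, with $x_w\ge x_{w'}$. Choose $u\in U_i\setminus N(w)$ and $u'\in U_i\cap N(w')$, and replace the edge $u'w'$ by $uw$. This destroys $|N_H(u')\cap Y|$ triangles and creates $|N_H(u)\cap Y|$ triangles. These numbers are equal, because $N_H(u)=N_H(u')$.

The neighborhoods of $u$ and $u'$ in $G$ differ in at most $D(G,U)$ vertices, all of which lie in $W$. So the eigenvalue equations and \eqref{eq-xw} give $|x_u-x_{u'}|\le2aD(G,U)/\rho^2=O(m^{-1/2})$. Put $\Sigma=\rho x_w$ and $\Sigma'=\rho x_{w'}$, so that $\Sigma'\le\Sigma\le2a$. Give $w$ and $w'$ the new entries $(\Sigma+x_u)/\rho$ and $(\Sigma'-x_{u'})/\rho$. Then
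\[
\rho\,\Phi=(\Sigma+x_u)^2+(\Sigma'-x_{u'})^2-\Sigma^2-\Sigma'^2\ge x_u^2+x_{u'}^2-4a|x_u-x_{u'}|=2-o(1),
\]
a contradiction.
\end{proof}

Let $X$ consist of $X_0$, the set $W\setminus W_0$, and the vertices described in Claims \ref{clm-half} and \ref{clm-part}. Then
\[
|X|\le|X_0|+2e(W)+1+2^{|X_0|+1}=O(1).
\]
The sets $U_0\cup U_1$ and $W\setminus X$ are independent, and each vertex of $W\setminus X$ is adjacent to all or none of $U_0\cup U_1$. Hence $G-X$ consists of a complete bipartite graph and isolated vertices. This completes the proof of Theorem \ref{thm-4}.\qed

\end{document}
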